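# A short proof of the Carleson embedding theorem on products of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arcozzi, Mozolyako, Psaromiligkos, Volberg and Zorin-Kranich proved that, for a product weight and an arbitrary measure on a bi-tree, the box condition implies the Carleson embedding. We give a self-contained one-page proof, using only an extremal function and the Cauchy–Schwarz inequality. It works for any number $n$ of trees and gives the sharp constant $4^n$, which Paparizos and Psaromiligkos recently obtained by estimating traces of matrix powers. As a by-product, we prove the $L^p$ version of the bi-tree theorem for $p>2$.

## 1. Introduction

### The theorem

A *finite tree* is a finite partially ordered set in which the elements above any given element form a chain. Several maximal elements are allowed. Let $T=T_1\times\dots\times T_n$ be a product of finite trees, with the product order. The *box* below $x\in T$ is $Q_x=\{y\in T:y\le x\}$.

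We identify nonnegative functions on $T$ with measures. Let $\mu\ge0$ be arbitrary, and put
$$m(x)=\mu(Q_x).$$
Let $w$ be a *product weight*, that is, $w(x)=w_1(x_1)\cdots w_n(x_n)$ with all $w_j\ge0$. Following [1], let $[w,\mu]_{Box}$, $[w,\mu]_{C}$, $[w,\mu]_{HC}$ and $[w,\mu]_{CE}$ be the least constants in the inequalities

$$
\begin{aligned}
\int_{Q_x}m^2\,dw&\le [w,\mu]_{Box}\,\mu(Q_x) &&\text{for all }x\in T,\\
\int_{D}m^2\,dw&\le [w,\mu]_{C}\,\mu(D) &&\text{for all unions of boxes }D,\\
\int \mu(E\cap Q_x)^2\,dw(x)&\le [w,\mu]_{HC}\,\mu(E) &&\text{for all }E\subset T,\\
\int\Big|\int_{Q_x}\psi\,d\mu\Big|^2dw(x)&\le [w,\mu]_{CE}\int|\psi|^2\,d\mu &&\text{for all functions }\psi .
\end{aligned}
$$

Taking $D=Q_x$, $E=D$ and $\psi=\mathbf 1_E$ shows that
$$[w,\mu]_{Box}\le[w,\mu]_{C}\le[w,\mu]_{HC}\le[w,\mu]_{CE}.$$
The main theorem of [1] says that for $n=2$ all three inequalities can be reversed, up to absolute constants. It is therefore contained in the case $n=2$ of the following statement.

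**Theorem 1.** *For every $n\ge1$, every $\mu\ge0$ and every product weight $w$,*
$$[w,\mu]_{CE}\le 4^n\,[w,\mu]_{Box}.$$

### Previous proofs

The case $n=1$ is the weighted dyadic Carleson embedding theorem [8]. For $n=2$ and $w\equiv1$, the equivalence of the embedding with the test on unions of boxes was proved in [4] and [3].

The box test for $n=2$ is due to [1]. That proof goes through small energy majorization, a substitute for the maximum principle, a balancing lemma and a stopping time argument. The method was extended to $n=3$ in [7].

The strongest result, and the simplest proof known to me, are due to Paparizos and Psaromiligkos [9]. They prove Theorem 1 and show that $4^n$ is sharp. They also treat certain non-product weights, which we do not consider.

Their proof splits the Gram matrix of the embedding into $2^n$ pieces. The box condition controls the two "pure" pieces directly. The main work, [9, Lemma 2.2], is to bound the norm of each mixed piece by that of a pure piece. For every $k$, they expand the trace of a $k$-th matrix power as a sum over cyclic configurations of $4k$ points. They rewrite a second trace in two different ways over the same configurations, compare the three sums, take $k$-th roots and let $k\to\infty$.

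### What is new

The statement of Theorem 1 is not new. The contribution is a simpler proof, in which the multi-parameter difficulty reduces to cancelling a factor in a fraction.

For $n=2$ the idea is as follows. The potential operator of the bi-tree is the composition $K_2K_1$ of two one-variable operators. The box condition bounds $m^2$ by a multiple of $u/K_2K_1u$, for a suitable function $u$. Now
$$\frac{u}{K_2K_1u}=\frac{u}{K_1u}\cdot\frac{v}{K_2v},\qquad v=K_1u.$$
By Schur's test, each factor on the right is automatically an embedding weight in its own variable, with constant $1$. One application of Cauchy–Schwarz then bounds the mixed term.

This factorization replaces the potential theory of [1, 7] and the trace lemma of [9]. The proof needs no auxiliary matrices, powers, cyclic sums or limits, and it estimates just one function. It is also not tied to Hilbert space, as Section 3 shows.

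The other ingredients are known. Step 1 below is a pointwise form of [9, Lemma 2.1]; compare the monotonicity proof for one tree in [2]. Step 2 is the splitting used in [9]. As reported in [9], Schur's test was used for one tree in Psaromiligkos' thesis, following a suggestion of M. Christ, but that construction does not extend to products. Here we apply the test to the two factors of $m^2$ instead of to $\mu$.

## 2. Proof of Theorem 1

For $S\subset\{1,\dots,n\}$ put $w_S(y)=\prod_{j\in S}w_j(y_j)$. Define summation upwards and downwards in the variables of $S$ by
$$I_Sf(x)=\sum_{\substack{y\ge x\\ y_j=x_j\ (j\notin S)}}f(y)\,w_S(y),\qquad I_S^*f(x)=\sum_{\substack{y\le x\\ y_j=x_j\ (j\notin S)}}f(y)\,w_S(y),$$
and let $K_S=I_SI_S^*$. For $S=\emptyset$ these operators are the identity. For $S=\{1,\dots,n\}$ we omit the subscript.

Since $w$ is a product, $\int g\,I_Sf\,dw=\int f\,I_S^*g\,dw$, and operators acting in disjoint sets of variables commute. In particular,
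$$I=I_{S^c}I_S,\qquad K=K_{S^c}K_S.$$
A quotient with denominator $0$ is read as $0$.

**Lemma (Schur's test).** *For all $f,v\ge0$ and all $S$,*
$$\int\frac{v}{K_Sv}\,(I_Sf)^2\,dw\le\int f^2\,dw.$$

*Proof.* Let $h=I_S^*v$. If $v(x)w(x)>0$, then $h(y)>0$ for every $y$ in the sum defining $I_Sf(x)$. At such $x$, Cauchy–Schwarz gives $(I_Sf)^2\le I_Sh\cdot I_S(f^2/h)$. Since $I_Sh=K_Sv$, the left side of the claim is at most
$$\int v\,I_S(f^2/h)\,dw=\int h\cdot(f^2/h)\,dw\le\int f^2\,dw.\qquad\square$$

**Proof of the theorem.** Write $B=[w,\mu]_{Box}$ and $C=[w,\mu]_{CE}$. We may assume $C>0$. Since $T$ is finite, equality holds in the embedding for some $\psi$ with $\int|\psi|^2d\mu=1$. Replacing $\psi$ by $|\psi|$, we may take $\psi\ge0$. Put
$$f(x)=\int_{Q_x}\psi\,d\mu,\qquad F=If=\sum_z f(z)w(z)\mathbf 1_{Q_z},\qquad u=m^2F.$$
The quadratic form $C\int\psi^2d\mu-\int f^2dw$ is minimal at $\psi$. Differentiating in each value $\psi(y)$ gives $F\mu=C\psi\mu$. Hence
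$$\int f^2\,dw=C,\qquad \int F^2\,d\mu=C^2,\qquad \int_{Q_x}F\,d\mu=Cf(x).\tag{1}$$

If two boxes $Q_y$ and $Q_z$ meet, then $y_j$ and $z_j$ are comparable for every $j$. In that case $Q_y\cap Q_z$ is the box $Q_{y\wedge z}$, where $y\wedge z$ is the coordinatewise minimum.

*Step 1: use the box condition.* Applying it to each nonempty $Q_x\cap Q_z$, we get
$$
\begin{aligned}
I^*u(x)&=\sum_z f(z)w(z)\int_{Q_x\cap Q_z}m^2\,dw\\
&\le B\sum_z f(z)w(z)\,\mu(Q_x\cap Q_z)=B\int_{Q_x}F\,d\mu=BCf(x).
\end{aligned}
$$
Apply $I$ and multiply by $m^2$:
$$m^2\,Ku\le BC\,u.\tag{2}$$

*Step 2: expand the square.* We have
$$C^2=\int F^2\,d\mu=\sum_{y,z:\ Q_y\cap Q_z\neq\emptyset}m(y\wedge z)f(y)f(z)w(y)w(z)\le\sum_S\int m\,I_Sf\,I_{S^c}f\,dw.\tag{3}$$
To see the inequality, take a pair $(y,z)$ and put $x=y\wedge z$ and $S=\{j:y_j>z_j\}$. Then $y$ agrees with $x$ off $S$, and $z$ agrees with $x$ on $S$. Thus $w(y)w(z)=w(x)w_S(y)w_{S^c}(z)$, and the term $(y,z)$ on the left equals the term $(S,x,y,z)$ on the right.

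*Step 3: factor.* Fix $S$ and put $v=K_Su$, so that $Ku=K_{S^c}v$. At any point that contributes to the $S$-th integral in (3), the values of $w$, $m$ and $I_Sf$ are positive. Hence so are those of $F$, $u$, $v$ and $Ku$. At such a point, (2) reads
$$m^2\le BC\cdot\frac{u}{K_Su}\cdot\frac{v}{K_{S^c}v}.$$
By Cauchy–Schwarz, the Lemma and (1),
$$
\begin{aligned}
\int m\,I_Sf\,I_{S^c}f\,dw
&\le\sqrt{BC}\,\Big(\int\frac{u}{K_Su}(I_Sf)^2dw\Big)^{1/2}\Big(\int\frac{v}{K_{S^c}v}(I_{S^c}f)^2dw\Big)^{1/2}\\
&\le\sqrt{BC}\int f^2\,dw=C\sqrt{BC}.
\end{aligned}
$$
There are $2^n$ sets $S$, so (3) gives $C^2\le2^nC\sqrt{BC}$. That is, $C\le4^nB$. $\qquad\blacksquare$

For $n=2$, the four constants of Section 1 therefore agree up to a factor of $16$. This proves the main theorem of [1] in full.

## 3. A by-product: the bi-tree theorem for $p>2$

This section is not needed for Theorem 1. The case $n=2$, $p\ne2$ is listed as open in [6], which gives counterexamples to natural $L^p$ versions of the lemmas of [1]. The factorization above settles the range $p>2$. To my knowledge this result is new. We make no claim for $p<2$.

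**Theorem 2.** *Let $n=2$, let $w$ be a product weight, and let $2<p<\infty$ and $p'=p/(p-1)$. Let $B$ and $C$ be the least constants in*
$$\int_{Q_x}m^{p'}dw\le B\,\mu(Q_x)\quad(x\in T),\qquad\quad \int|If|^p\,d\mu\le C\int|f|^p\,dw.$$
*Then $B^{p-1}\le C\le p^{2p}B^{p-1}$.*

*Proof.* For the lower bound, take $f=m^{p'-1}\mathbf 1_{Q_x}$ and let $E=\int_{Q_x}m^{p'}dw=\int f^p\,dw$. By Hölder's inequality,
$$E=\int_{Q_x}If\,d\mu\le(CE)^{1/p}\mu(Q_x)^{1/p'}.$$
This gives $B^{p-1}\le C$.

For the upper bound, put $r=p-1$ and replace $K_S$ by the nonlinear potential
$$W_Sv=\Big(I_S\big[(I_S^*v)^{1/r}\big]\Big)^r.$$
The proof of the Lemma, with Hölder's inequality $(I_Sf)^p\le (I_S[h^{1/r}])^r\,I_S(f^p/h)$ in place of Cauchy–Schwarz, gives
$$\int\frac{v}{W_Sv}(I_Sf)^p\,dw\le\int f^p\,dw\qquad(f,v\ge0).\tag{4}$$

Minkowski's inequality gives $(I_2^*[(I_1g)^r])^{1/r}\le I_1[(I_2^*[g^r])^{1/r}]$ for $g\ge0$; a similar use of it appears in [6]. Take $g=(I_1^*u)^{1/r}$, apply $I_2$ and raise to the power $r$. This yields
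$$W_2W_1u\le Wu\qquad(u\ge0).\tag{5}$$

Assume $C>0$. Choose an extremal $f\ge0$ with $\int f^p\,dw=1$, and put $F=If$ and $u=m^{p'}F^r$. Differentiation gives $\int_{Q_x}F^r\,d\mu=Cf(x)^r$ whenever $w(x)>0$.

*Step 1.* For a function $G$ on $T$, let $\Delta_jG(x)$ be $G(x)$ minus the value of $G$ with $x_j$ replaced by its parent. The subtracted value is $0$ if $x_j$ has no parent. By telescoping, $G=\sum_z\Delta_1\Delta_2G(z)\,\mathbf 1_{Q_z}$.

Since $f\ge0$, each coefficient $\Delta_1\Delta_2(F^r)(z)$ has the form
$$(a+b+c+d)^r-(a+b)^r-(a+c)^r+a^r\qquad\text{with }a,b,c,d\ge0.$$
This is nonnegative because $t^r$ is increasing and convex. So $F^r$ is a nonnegative combination of indicators of boxes. As in Section 2, it follows that $I^*u\le BCf^r$ wherever $w>0$. Consequently
$$m^{p'}\,Wu\le BC\,u,\qquad \int m^{p'}F^p\,dw=\int f\,I^*u\,dw\le BC.\tag{6}$$

*Step 2.* We have $\Delta_1F=w_1I_2f$ and $\Delta_2F=w_2I_1f$. By convexity and monotonicity,
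$$\Delta_1(F^p)\le p\,w_1F^{p-1}I_2f,\qquad \Delta_2(F^{p-1}I_2f)\le w_2\big(F^{p-1}f+(p-1)F^{p-2}I_1f\,I_2f\big).$$
Sum over ancestors in each variable and use the identity $\int Ig\,d\mu=\int mg\,dw$. We obtain
$$C=\int F^p\,d\mu\le p\int mF^{p-1}f\,dw+p(p-1)\int mF^{p-2}I_1f\,I_2f\,dw.\tag{7}$$

*Step 3.* By Hölder's inequality and (6), the first integral on the right of (7) is at most $(BC)^{1/p'}$.

For the second integral, put $v=W_1u$. At every contributing point, (5) and (6) give $m^{p'}\le BC\,\frac{u}{W_1u}\,\frac{v}{W_2v}$. The integrand is therefore at most
$$(BC)^{1/p}\,\big(m^{p'}F^p\big)^{(p-2)/p}\Big(\frac{u}{W_1u}(I_1f)^p\Big)^{1/p}\Big(\frac{v}{W_2v}(I_2f)^p\Big)^{1/p}.$$
By Hölder's inequality, (4) and (6), this integral is also at most $(BC)^{1/p'}$.

Hence $C\le p^2(BC)^{1/p'}$, that is, $C\le p^{2p}B^{p-1}$. $\qquad\blacksquare$

**Remark.** Both proofs pass from the measure $\mu$ to the measure $m^{p'}dw$. In the one-parameter theory of trace inequalities, this idea goes back to Maz'ya and Verbitsky [5]. None of their results is used here.
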